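\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Self-Similar Delone Sets and their Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Delone sets that solve finite, possibly overlapping, inflation
equations. Bandt and Meyer conjectured that the equation
$\Lambda=\theta\Lambda+F$ forces $\theta$ to be a Pisot number and $\Lambda$
to be a Meyer set. We disprove this in every dimension and show what holds
instead on the line. There, without any assumption on local complexity,
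$\theta$ is a Perron number, and $\Lambda$ is a Meyer set precisely when
$\theta$ is Pisot. All sufficiently high powers of every Perron number occur.
When the attractor is an interval, we determine the possible multipliers
exactly.
\end{abstract}

\maketitle

\section*{Introduction}

The self-similarity of a quasicrystal can be expressed without reference to
tiles. Baake and Moody \cite{BM} did so by means of coupled equations between
point sets. For a scalar multiplier $\theta>1$, they read
\begin{equation}\label{system}
  \Lambda_i \;=\; \bigcup_{j=1}^n\,(\theta\Lambda_j+F_{ij})\,,
  \qquad 1\le i\le n\,,
\end{equation}
and the pieces on the right are allowed to overlap. In \cite{BM}, the
$\Lambda_i$ are model sets, so the arithmetic of $\theta$ is part of the data.
Here we ask the opposite question. If the $F_{ij}$ are finite and the
$\Lambda_i$ are merely Delone sets, how much order do the equations enforce?

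The classical answers need additional hypotheses. If a Meyer set satisfies
$\theta\Lambda\subset\Lambda$, then $\theta$ is a Pisot or a Salem number
\cite{Meyer}. If $\Lambda$ only has finite local complexity, then $\theta$ is
an algebraic integer with no conjugate of larger modulus \cite{Lag2}.
Multipliers of self-similar tilings of the line are exactly the
\emph{Perron numbers}, the algebraic integers $\theta>1$ whose other conjugates
are strictly smaller in modulus \cite{Lind,KS}.

The single equation
\begin{equation}\label{single}
  \Lambda \;=\; \theta\Lambda+F\,,\qquad F \text{ finite},
\end{equation}
appears to be far more rigid. Completing work of Akiyama and Komornik
\cite{AK}, Feng \cite{Feng} proved the following result, which settled a
problem of Erd\H{o}s, Jo\'o and Komornik.

\smallskip\noindent
\textbf{Feng's Theorem.} \emph{Let $\theta>1$, and let $m>\theta-1$ be an
integer. If $0$ is isolated in the set of finite sums $\sum a_i\theta^i$ with
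$a_i\in\{-m,\dots,m\}$, then $\theta$ is a Pisot number.}
\smallskip

Bandt and Meyer \cite{BaM2} conjectured that, whenever a Delone set in $\RR^d$
solves \eqref{single}, $\theta$ is a Pisot number and $\Lambda$ is a Meyer set.
They derived the Pisot property for $\theta<2$ from Feng's Theorem. They also
note in \cite{BaM1} that no solution with a Salem multiplier has been found.
Our results are as follows.

\begin{enumerate}
\item The conjecture is false in every dimension. All sufficiently high powers
  of \emph{every} Perron number, Salem numbers included, are multipliers of
  Delone solutions of \eqref{single} (Theorem~\ref{realize}). An example with
  $\theta=3+\sqrt3$ and six digits can be checked by hand
  (Section~\ref{ex-one}).
\item On the line, the Perron condition is necessary, even for primitive
  systems \eqref{system} with arbitrary real digits. The solutions are Meyer
  sets if and only if $\theta$ is Pisot (Theorem~\ref{main-line}). No
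  hypothesis on local complexity is needed, because we prove that it is
  automatic (Theorem~\ref{flc}).
\item If the attractor of \eqref{single} is an interval, the multipliers are
  exactly the Pisot numbers and the solutions of an explicit combinatorial
  condition (Theorem~\ref{classify}). They form a nowhere dense set. The Pisot
  property is forced by commensurate digits, which extends Feng's Theorem, and
  also by the presence of more than $\theta^2$ digits.
\end{enumerate}
Two questions are not settled here. For attractors other than intervals, we
determine the multipliers of \eqref{single} only up to taking powers. In
dimensions $d\ge2$, we give counterexamples but no new necessary condition.

Sections \ref{sec-sys} and \ref{sec-flc} are geometric. They attach a cover of
the line by overlapping tiles to the equations, and show by a comparison of
lengths that these tiles cannot slide against one another.
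Section~\ref{sec-mult} extracts the arithmetic. In Section~\ref{sec-int}, a
conjugate of $\theta$ of modulus at least $1$ gives rise to a distribution that
takes over the role of the star map and records how tiles may overlap.
Section~\ref{sec-real} contains the construction for Perron numbers, and
Section~\ref{sec-ex} some examples.

Several ingredients have predecessors. The attractors attached to
\eqref{system} were studied by Lagarias and Wang \cite{LW2}. The use of a point
of maximal overlap is standard in the theory of weak separation
\cite{Zerner,FL}. Theorem~\ref{flc} was known for a single equation whose
attractor is an interval \cite{Feng}, see also \cite{HHR}, and for tilings by
translates of a single tile \cite{LW1}. Turning algebraic conjugation into a
function on physical space is an idea of Thurston, developed in \cite{KS}. Our
construction combines the cone argument of \cite{Lind} with words that are
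covered by one of their factors \cite{AE}, built on the pattern of Zimin words
\cite{Zimin}.

\section{Inflation systems and their attractors}\label{sec-sys}

\subsection{Overlapping tiles}

Let $\theta>1$, and let $F_{ij}\subset\RR$ be finite sets such that the matrix
$(\operatorname{card}F_{ij})$ is primitive. A \emph{Delone solution} of
\eqref{system} is a solution in which each $\Lambda_i$ is uniformly discrete
and relatively dense in $\RR$. Nothing is assumed about their union.

By the multi-component contraction principle \cite[Sec.~4.1]{BM}, there are
unique non-empty compact sets $K_1,\dots,K_n$ with
$$\theta K_j \;=\; \bigcup_{i=1}^n\,(K_i+F_{ij})\,.$$
A \emph{tile} is a pair $T=(i,x)$, with colour $i$, position $x$ and support
$[T]:=K_i+x$. We write $T+t=(i,x+t)$ and define
$$\omega(j,x)\;:=\;\{(i,\theta x+f)\mid 1\le i\le n,\ f\in F_{ij}\}\,.$$
The map $\omega$ acts on sets of tiles by taking unions, so tiles are never
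counted with multiplicity. We have $\omega(T+t)=\omega(T)+\theta t$, and
$\theta[T]$ is the union of the supports of the tiles in $\omega(T)$. The sets
$\omega^k(T)$ are called \emph{supertiles}. Primitivity provides a constant $C$
with the following property.
\begin{itemize}
\item[\bf P] For all large $k$, all tiles $T$ and all $x\in[T]$, the supertile
  $\omega^k(T)$ contains tiles of every colour with support in
  $[\theta^kx-C,\theta^kx+C]$.
\end{itemize}

We call the system \emph{separated} if, for some $r>0$, distinct tiles of equal
colour in any supertile have positions at least $r$ apart. We call it
\emph{solid} if each $K_j$ has interior points.

\begin{lemma}\label{basic}
A system with a Delone solution is separated and solid. In a solid system,
each $K_j$ is the closure of its interior, and $\partial K_j$ has Lebesgue
measure $0$.
\end{lemma}

{\sc Proof}: The set $\cL=\{(i,x)\mid x\in\Lambda_i\}$ satisfies
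$\omega(\cL)=\cL$. It thus contains a translate of every supertile, which gives
separation. The union $A$ of its supports is closed and relatively dense, with
$\theta A=A$. Hence $A=\RR$. By Baire's theorem, some $K_i$ has interior
points, and then all of them do, by {\bf P}.

In a solid system, {\bf P} shows that each $x\in K_j$ is within $C\theta^{-k}$
of an open interval of length $c\,\theta^{-k}$ contained in $K_j$, for a fixed
$c>0$ and all large $k$. So the interior is dense in $K_j$, and $\partial K_j$
has no Lebesgue density point. \qed

\smallskip
Until the end of Section~\ref{sec-mult}, the system is assumed to be separated
and solid.

\subsection{A rigid zone}

\begin{lemma}\label{zone}
There are a tile $S_0$, a non-empty open interval $V\subset[S_0]$ and an
integer $k_0$ with the following property. If $S_0+t\in\omega^k(T)$ and
$\ell\ge k_0$, every tile of $\omega^{k+\ell}(T)$ whose support meets
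$\theta^\ell(V+t)$ belongs to $\omega^\ell(S_0+t)$.
\end{lemma}

{\sc Proof}: By separation, there is a maximal number $m$ of tiles in one
supertile whose supports have a common interior point. Choose $S_0$, $k_0$ and
$V$ such that $\theta^{k_0}V$ lies in the supports of $m$ tiles of
$\omega^{k_0}(S_0)$.

For $\ell=k_0$, a tile violating the claim would have an interior point in
$\theta^{k_0}(V+t)$, by Lemma~\ref{basic}. This contradicts the maximality of
$m$. For $\ell>k_0$, a tile that meets $\theta^\ell(V+t)$ descends from a tile
of $\omega^{k+k_0}(T)$ that meets $\theta^{k_0}(V+t)$, and the first case
applies. \qed

\smallskip
A pair of tiles is \emph{legal} if both lie in a common supertile. Pairs are
always counted up to simultaneous translation.

\begin{lemma}\label{overlap}
For each $\rho>0$, there are only finitely many legal pairs whose supports
share an interval of length $\rho$.
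\end{lemma}

{\sc Proof}: Let $(T,T')$ be such a pair, and $I$ the interval. By {\bf P},
there is a $k$, depending only on $\rho$, such that $\omega^k(T)$ contains a
tile $S_0+t$ with support in $\theta^kI$. Since $I\subset[T']$, some tile of
$\omega^{k+k_0}(T')$ meets $\theta^{k_0}(V+t)$. By Lemma~\ref{zone}, it also
belongs to $\omega^{k+k_0}(T)$. A common descendant in this fixed generation
leaves finitely many relative positions for $T$ and $T'$. \qed

\subsection{Fixed covers}

Suppose that a tile $T_0$ of colour $1$ satisfies $T_0\in\omega^p(T_0)$. Then
$0\in[T_0]$, and
$$\cT\;:=\;\bigcup_{k\ge0}\omega^{pk}(T_0)$$
is an increasing union with $\omega^p(\cT)=\cT$. Any two of its tiles form a
legal pair, and $\cT$ contains a translate of every supertile. We call $\cT$ a
\emph{fixed cover} of order $p$ if the union of its supports is $\RR$ or
$[0,\infty)$.

Fixed covers of $\RR$ exist for all large $p$. Indeed, by {\bf P}, the
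supertile $\omega^p(1,0)$ contains a tile $(1,u)$ with support in the interior
of $\theta^pK_1$. The tile $T_0=\bigl(1,u/(1-\theta^p)\bigr)$ then belongs to
$\omega^p(T_0)$, and $\theta^{-p}[T_0]$ lies in the interior of $[T_0]$. So $0$
is an interior point of $[T_0]$.

\section{Finite local complexity on the line}\label{sec-flc}

The next lemma is where the dimension matters. It says that a cover of the line
cannot be pulled apart.

\begin{lemma}\label{stretch}
Let $T,T'$ be tiles with $\min[T]<\max[T']$. Then there is no sequence of
positive numbers $\varepsilon_m\to0$ such that all pairs
$(T,T'+\varepsilon_m)$ are legal.
\end{lemma}

{\sc Proof}: Assume that there is one. Each pair lies in a translate $\cT_m$ of
a fixed cover of $\RR$. Let $J$ be a compact interval with $[T]$ and $[T']$ in
its interior. The number of tiles of $\cT_m$ that meet $J$ is bounded. Along a
subsequence, these tiles are therefore of the form $S_l+\varepsilon_{m,l}$,
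$1\le l\le q$, with $\varepsilon_{m,l}\to0$. Among them are $T$, with shift
$0$, and $T'+\varepsilon_m$.

If $[S_l]$ and $[S_{l'}]$ have a common interior point, the shifted supports
share an interval of fixed length for large $m$. Lemma~\ref{overlap} then gives
$\varepsilon_{m,l}=\varepsilon_{m,l'}$ for large $m$. Divide the indices into
the classes of the equivalence relation generated by such overlaps. For a class
$c$, let $A_c$ be the union of its supports $[S_l]$, and let $\eta_{m,c}$ be
their common shift. The tiles $T$ and $T'$ lie in different classes, because
$\varepsilon_m>0$. Distinct sets $A_c$ meet only within the closed null set
$B=\bigcup_l\partial[S_l]$.

By Lemma~\ref{basic}, we can choose $a\in[T]\setminus B$ and
$b\in[T']\setminus B$ with $a<b$. Each of these two points has a neighbourhood
that lies in one $A_c$ and misses all others. For large $m$ and every class
$c$, it follows that
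$$[a,b+\varepsilon_m]\cap(A_c+\eta_{m,c})\;=\;([a,b]\cap A_c)+\eta_{m,c}\,.$$
These sets cover $[a,b+\varepsilon_m]$. Taking Lebesgue measures gives
$$b-a+\varepsilon_m\;\le\;\sum_c\,\bigl|[a,b]\cap A_c\bigr|\;\le\;b-a\,,$$
which is impossible. \qed

\begin{theorem}\label{flc}
In a separated and solid system on the line, there are, for each $R>0$, only
finitely many legal pairs whose positions differ by at most $R$.
\end{theorem}

{\sc Proof}: Put $e(T,T'):=\max[T]-\min[T']$. Together with the two colours,
this number determines the pair. The sum $e(T,T')+e(T',T)$ is the sum of the
diameters of the two supports. It is at least $2w$, where $w>0$ is the least
diameter of a $K_j$.

Apply Lemma~\ref{stretch} in both orders. It shows that legal pairs cannot
accumulate at a pair for which both values of $e$ are positive. Hence, for each
$c>0$, the family $\cF_c$ of legal pairs with $e(T,T')\ge c$ and
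$e(T',T)\ge c$ is finite. The same lemma shows that, for some $\delta'>0$, no
legal pair has a value of $e$ in $(-\delta',0)$.

A pair $(T,T')$ in a supertile of order $k\ge1$ has a pair of parents $(S,S')$
in the supertile of order $k-1$. They satisfy
\begin{equation}\label{parent}
  e(T,T')\;=\;\theta\,e(S,S')-\alpha\,,
\end{equation}
where $\alpha=(\theta\max[S]-\max[T])+(\min[T']-\theta\min[S'])$ belongs to a
fixed finite subset of $[0,\infty)$. Choose $0<\delta\le w/\theta$ such that no
non-zero value of $\alpha$ is less than $\theta\delta$. Choose $0<c\le\delta$
below all positive values of $e$ on pairs whose parents lie in $\cF_\delta$.

We claim that every positive value of $e$ on a legal pair is at least $c$, and
use induction on $k$. For $k=0$, the value is a diameter. Now let
$0<e(T,T')<\delta$. Then $e(T',T)>w$, so \eqref{parent} gives
$e(S',S)\ge\delta$ and $e(S,S')>0$. If $e(S,S')\ge\delta$, the parents lie in
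$\cF_\delta$, and the claim holds by the choice of $c$. Otherwise, we have
$\alpha<\theta\delta$, hence $\alpha=0$ and
$e(T,T')=\theta e(S,S')\ge c$.

Consequently, there are only finitely many legal pairs with both values of $e$
non-negative. If both values of a legal pair are at least $-R'$, those of its
parents are at least $-R'/\theta$, by \eqref{parent}. Fix $N$ with
$R'\theta^{-N}<\delta'$. Each such pair either lies in a supertile of order
less than $N$, or descends in $N$ steps from one of the finitely many pairs
just found. \qed

\section{Multipliers and the Meyer property}\label{sec-mult}

\subsection{A Markov matrix}

Let $\cT$ be a fixed cover of order $p$, and put $\Theta=\theta^p$ and
$$X\;:=\;\{x\mid T_0+x\in\cT\}\,.$$
Then $0\in X$ and $\Theta X\subset X$. The set $X-X$ is locally finite by
Theorem~\ref{flc}. By {\bf P}, the gaps of $X$ are bounded, say by $G$. We
write $x^+$ for the successor of $x$ in $X$.

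Fix $R\ge G\Theta/(\Theta-1)$. The \emph{type} of $x\in X$ is the set of tiles
of $\cT-x$ whose supports meet $[-R,R]$. There are finitely many types, and the
type $a$ of $x$ determines the length $\ell_a=x^+-x$. For
$y\in[\Theta x,\Theta x^+)$, every tile that meets $[y-R,y+R]$ descends from
one that meets $[x-R,x+R]$. So $a$ also determines
$(X-\Theta x)\cap[0,\Theta\ell_a)$ and the types of the corresponding points
of $X$. Let $M_{ab}$ be the number of those of type $b$. Then
$M\ell=\Theta\ell$, and
$$P_{ab}\;:=\;\frac{M_{ab}\,\ell_b}{\Theta\,\ell_a}$$
is a stochastic matrix.

\begin{prop}\label{markov}
The powers of $P$ converge exponentially fast to a matrix with identical rows.
Moreover, $X\subset\QQ(\theta)v$ for some $v>0$, and $\theta$ is a Perron
number.
\end{prop}

{\sc Proof}: Take a multiple $l\ge k_0$ of $p$ so large that $\omega^l(S_0)$
contains a tile $T_0+y$ with $[y-R,y+R]\subset\theta^lV$. This is possible by
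{\bf P}. Whenever $S_0+t\in\cT$, Lemma~\ref{zone} shows that
$y+\theta^lt\in X$ has a type $b_0$ that does not depend on $t$. Such $t$ occur
with bounded gaps. Thus, in a sufficiently high power of $P$, the column $b_0$
is strictly positive. Doeblin's theorem for finite Markov chains gives the
first assertion.

It follows that $\Theta$ is a simple eigenvalue of the integer matrix $M$, and
that all other eigenvalues are smaller in modulus. So $\Theta$ is a Perron
number, and $\ell$ is proportional to a vector with entries in $\QQ(\Theta)$.
This proves the second assertion.

Since fixed covers exist for all large $p$, the number $\theta^p$ is Perron for
all large $p$. In particular, $\theta$ is an algebraic integer. A conjugate
$\gamma$ with $|\gamma|\ge\theta$ satisfies $\gamma^p=\theta^p$ for two
consecutive values of $p$, whence $\gamma=\theta$. \qed

\subsection{Delone solutions}

A Delone set $\Lambda$ is a \emph{Meyer set} if $\Lambda-\Lambda$ is uniformly
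discrete. In this case, every finite sum of copies of $\Lambda-\Lambda$ is
uniformly discrete as well \cite{Lag1,Moody}.

\begin{theorem}\label{main-line}
Let $\Lambda_1,\dots,\Lambda_n\subset\RR$ be a Delone solution of a primitive
system \eqref{system} with finite sets $F_{ij}\subset\RR$. Then the following
statements hold.
\begin{enumerate}
\item The multiplier $\theta$ is a Perron number.
\item Each $\Lambda_i$ is a finite union of sets whose difference sets are
  locally finite.
\item Each $\Lambda_i$ is a Meyer set if $\theta$ is a Pisot number, and none
  of them is a Meyer set otherwise.
\end{enumerate}
\end{theorem}

{\sc Proof}: Part 1 follows from Lemma~\ref{basic} and
Proposition~\ref{markov}. For the other parts, it suffices to treat $i=1$.

Every tile of $\cL$ has a parent in $\cL$. Chains of ancestors end up in a
fixed bounded region, which contains finitely many tiles of $\cL$. So every
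tile of $\cL$ descends from one of finitely many tiles $T\in\cL$ that satisfy
$T\in\omega^q(T)$ for some $q\ge1$. For $0\le c<q$, the supertiles
$\omega^{qk+c}(T)$ increase with $k$, and each has a translate in $\cT$. Hence
$\Lambda_1$ is a finite union of sets $Y$ with $Y-Y\subset X-X$. This is
Part 2.

Let $\theta$ be a Pisot number. After a change of scale, $X\subset\ZZ[\theta]$.
Each $x\in X$ can be written as $\Theta x'+z$, with $x'\in X$ and $z$ from a
fixed finite subset of $X-X$. Iteration brings $x'$ into a fixed finite set.
Summing a geometric series, we see that the other conjugates of the elements of
$X$ are uniformly bounded. Non-zero algebraic integers have norm at least $1$
in modulus, so every finite sum of copies of $X-X$ is uniformly discrete. By
the previous paragraph, $\Lambda_1\subset(X-X)+E$ for a finite set $E$. Hence
the difference set of $\Lambda_1-\Lambda_1$ is locally finite, and $\Lambda_1$
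is a Meyer set.

Conversely, let $\Lambda_1$ be a Meyer set. For large $p$, property {\bf P}
gives $u\ne u'$ with $\theta^p\Lambda_1+\{u,u'\}\subset\Lambda_1$. Then
$\Lambda_1-\Lambda_1$ contains all finite sums $(u-u')\sum a_i\theta^{pi}$ with
$a_i\in\{0,\pm1\}$. For every $m$, the sums with $|a_i|\le m$ thus form a
uniformly discrete set, and $\theta^p$ is Pisot by Feng's Theorem. Since
$\theta$ is Perron, each conjugate $\gamma\ne\theta$ has
$\gamma^p\ne\theta^p$, and therefore $|\gamma|<1$. \qed

\smallskip
{\sc Remark}: Every Perron number is the multiplier of a self-similar tiling of
the line \cite{Lind}, see \cite{KS} for this formulation. Such a tiling gives a
Delone solution of \eqref{system}. If the number of components is unrestricted,
Part 1 is therefore the exact condition. The remainder of this paper concerns
the case $n=1$.

\section{Self-similar intervals}\label{sec-int}

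We now consider Eq.~\eqref{single} with an attractor $K$ that is a
non-degenerate interval. After an affine change of coordinates, $K=[0,1]$. This
means that
\begin{equation}\label{normal}
  \{0,\theta-1\}\;\subset\;F\;\subset\;[0,\theta-1]\,,
  \quad\text{and all gaps of $F$ are at most $1$.}
\end{equation}
Here, a \emph{gap} is the distance between two consecutive elements. We call
$\theta$ an \emph{interval multiplier} if \eqref{single} has a Delone solution
for some $F$ of this kind.

Every Pisot number is an interval multiplier. Take the digits $0,\dots,m$ with
$m\ge\theta-1$, so that $K=[0,L]$ with $L=m/(\theta-1)$, and iterate
$Y\mapsto\theta Y+\{0,\dots,m\}$ on $\{-L,0\}$. The union of the iterates is a
relatively dense solution. It is uniformly discrete by the norm argument used
above.

\subsection{Bordered digit sets}

Let $F$ satisfy \eqref{normal}. A number $t\in(0,\theta-1]$ is a \emph{period}
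of $F$ if
$$F\cap[t,\theta-1]\;=\;t+\bigl(F\cap[0,\theta-1-t]\bigr)\,.$$
For $0<\delta<1$, let $k(\delta)$ be the least $k\ge1$ with
$\theta^k(1-\delta)\ge1$. We call $F$ \emph{bordered} if
\begin{itemize}
\item[\bf B] for every gap $\delta<1$ of $F$, the number
  $\theta-\theta^{k(\delta)}(1-\delta)$ is a period of $F$.
\end{itemize}
In words, the overlap of two neighbouring tiles is inflated until it can hold a
whole tile, and at that moment the two subdivisions must agree on it.

\begin{prop}\label{bordered}
If $F$ is bordered, Eq.~\eqref{single} has a Delone solution with finitely many
different gaps.
\end{prop}

{\sc Proof}: Let $\mathcal B\subset[0,1)$ consist of $0$ and of the numbers
$\theta^j(1-\delta)$, where $\delta<1$ is a gap of $F$ and $0\le j<k(\delta)$.
We claim that, if all gaps of a finite set $Y$ lie in $1-\mathcal B$, so do
those of $\theta Y+F$.

The set $\theta y+F$ spans the interval $I_y=[\theta y,\theta y+\theta-1]$. Let
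$y<y'$ be neighbours in $Y$, at distance $1-b$. If $\theta b<1$, then $I_y$ and
$I_{y'}$ are disjoint and lie at distance $1-\theta b$, with
$\theta b\in\mathcal B$. If $\theta b\ge1$, then $\theta(y'-y)=\theta-\theta b$
is a period of $F$, so $\theta y+F$ and $\theta y'+F$ agree on
$I_y\cap I_{y'}$. The intersection of any two of the intervals lies in all
intermediate ones. Hence $(\theta Y+F)\cap I_y=\theta y+F$ for each $y\in Y$.
Every gap of $\theta Y+F$ is thus a gap of $F$ or one of the distances
$1-\theta b$ above, which proves the claim.

Put $Y_0=\{-1,0\}$ and $Y_{k+1}=\theta Y_k+F$. These sets increase, because $F$
contains $0$ and $\theta-1$. Their union is a solution that is unbounded in
both directions and has all its gaps in $1-\mathcal B$. \qed

\subsection{The conjugate distribution}

Assume that $F$ satisfies \eqref{normal}, that the system is separated, and
that $\theta$ is not a Pisot number. The tile $T_0$ at position $0$ generates a
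fixed cover of $[0,\infty)$ of order $1$. Here,
$$X=\bigcup_{k\ge1}\Sigma_k\,,\qquad
  \Sigma_k:=F+\theta F+\dots+\theta^{k-1}F\,,\qquad
  X=\theta^kX+\Sigma_k\,.$$
By Proposition~\ref{markov}, $\theta$ is an irrational algebraic integer with a
conjugate $\gamma\ne\theta$ such that $|\gamma|\ge1$. Since $\theta-1\in X$, we
also have $X\subset\QQ(\theta)$. Let $x\mapsto x^\gamma$ be the embedding of
this field that sends $\theta$ to $\gamma$.

\begin{prop}\label{distr}
There is a distribution $g$ on $(0,\infty)$ such that
\begin{enumerate}
\item $\theta\,g(\theta x)=\gamma\,g(x)$;
\item $g(x+s)=g(x)$ on $(0,1)$, for every $s\in X$;
\item $g$ is not constant on $(0,1)$.
\end{enumerate}
\end{prop}

{\sc Proof}: For $y\ge0$, put $h(y)=\bigl(\max X\cap[0,y]\bigr)^\gamma$, and
let $f_k(x)=\gamma^{-k}h(\theta^kx)$. Then
$$f_{k+1}(x)-f_k(x)\;=\;\gamma^{-k}\,\psi(\theta^kx)\,,\qquad
  \psi(y):=\gamma^{-1}h(\theta y)-h(y)\,.$$
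On an interval $[z,z^+)$ with $z\in X$, the value $\psi(y)$ depends only on
$y-z$ and on the type $a$ of $z$. So $\psi$ is bounded. Let $\psi_a$ be its
mean over this interval. The mean of $\psi(\theta^j\,\cdot)$ over $[z,z^+)$ is
$\sum_b(P^j)_{ab}\psi_b$. By Proposition~\ref{markov}, it equals a constant,
independent of $a$, up to an error $O(\rho^j)$ with $\rho<1$.

Let $\Phi$ be a test function, and divide $(0,\infty)$ into the intervals
$\theta^{-\lceil k/2\rceil}[z,z^+)$. On each of them, $\Phi'$ varies by
$O(\theta^{-k/2})$. Since $\int\Phi'=0$, we obtain
$$\int\psi(\theta^kx)\,\Phi'(x)\,{\rm d}x\;=\;O(\rho^{k/2}+\theta^{-k/2})\,.$$
As $|\gamma|\ge1$, the derivatives $f_k'$ converge to a distribution $g$.
Part 1 follows from $f_k(\theta x)=\gamma f_{k+1}(x)$.

Next, we show that, for each $s\in X$,
\begin{equation}\label{merge}
  f_k(x+s)-f_k(x)\;\longrightarrow\;s^\gamma
  \quad\text{boundedly and almost everywhere on }(0,1)\,.
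\end{equation}
Given $x$ and $k$, choose $t\in\Sigma_k$ with $\theta^kx\in[t,t+1]$. Both $t$
and $t+\theta^ks$ lie in $X$. So $h(\theta^kx)-t^\gamma$ and
$h(\theta^k(x+s))-(t+\theta^ks)^\gamma$ are conjugates of elements of the
finite set $(X-X)\cap[0,1]$. This gives boundedness.

In Lemma~\ref{zone}, we may take $S_0=T_0$. It then implies
$$X\cap\theta^l(V+t')\;=\;\theta^lt'+(\Sigma_l\cap\theta^lV)
  \qquad\text{for } t'\in X,\ l\ge k_0\,.$$
Suppose $x\in\theta^{-j}(V+t)$ with $t\in\Sigma_j$, and apply this formula to
$t'=t$ and to $t'=t+\theta^js$. It shows that $f_k(x+s)-f_k(x)=s^\gamma$ for
all large $k$. The intervals $\theta^{-j}(V+t)$ cover $[0,1]$ up to a null set.
Indeed, each point lies in an interval $\theta^{-j}[t,t+1]$ for every $j$, so
the uncovered set has no density point. This proves \eqref{merge}, and Part 2
follows by differentiation.

If $g$ were constant on $(0,1)$, Part 1 would give $g=0$ on $(0,\infty)$,
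because $\gamma\ne\theta$. Take $s=\theta-1$ and a test function $\varphi$ on
$(0,1)$ with integral $1$. Then $\varphi(\cdot-s)-\varphi$ is the derivative of
a test function $\Phi$, and \eqref{merge} yields
$$0\;=\;-\langle g,\Phi\rangle\;=\;\lim_{k\to\infty}\int f_k\,\Phi'
  \;=\;\gamma-1\,.$$
This contradicts the irrationality of $\gamma$. \qed

\subsection{The classification}

We say that $\delta>0$ is a period of $g$ on $(0,A)$ if $g(x+\delta)=g(x)$ on
$(0,A-\delta)$. By Proposition~\ref{distr}(3) and Lemma~\ref{fine} of the
Appendix, we have
\begin{equation}\label{comm}
  \delta,\delta' \text{ periods of $g$ on $(0,1)$ with } \delta+\delta'<1
  \quad\Longrightarrow\quad \delta/\delta'\in\QQ\,.
\end{equation}

\begin{theorem}\label{classify}
Let $F$ satisfy \eqref{normal}, let the system be separated, and assume that
$\theta$ is not a Pisot number. Then $F$ is contained in a bordered set $F^+$
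with at most $\theta^2$ elements. Consequently, $\theta>1$ is an interval
multiplier if and only if it is a Pisot number or admits a bordered digit set.
\end{theorem}

{\sc Proof}: Define
$$F^+\;:=\;\{t\in[0,\theta-1]\mid g(x+t)=g(x)\text{ on }(0,1)\}\,.$$
It contains $F$, by Proposition~\ref{distr}(2). Let two elements of $F^+$ have
distance $\delta\in(0,1)$. Then $\delta$ is a period of $g$ on $(0,1)$. By
Proposition~\ref{distr}(1), $\theta\delta$ is a period of $g$ on $(0,\theta)$,
and hence also on $(0,1)$ if $\theta\delta<1$. Since $\theta$ is irrational,
\eqref{comm} forces $\delta\ge1/(\theta+1)$. Thus
$\operatorname{card}F^+\le\theta^2$, and $F^+$ satisfies \eqref{normal}.

Suppose that $1-b$ is a period of $g$ on $(0,1)$, where $0<b<1$. Then
$\theta-\theta b$ is a period on $(0,\theta)$. If $\theta b<1$, we use
$\theta-1\in F^+$ to obtain
$$g(x+1-\theta b)\;=\;g(x+\theta-\theta b)\;=\;g(x)
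  \quad\text{on }(0,\theta b)\,.$$
So $1-\theta b$ is again a period on $(0,1)$.

Start this process with $b=1-\delta$, for a gap $\delta<1$ of $F^+$. It shows
that $t=\theta-\theta^{k(\delta)}(1-\delta)\in(0,\theta-1]$ is a period of $g$
on $(0,\theta)$. For $0\le u\le\theta-1-t$, we thus have $g(x+u+t)=g(x+u)$ on
$(0,1)$. Hence $u\in F^+$ if and only if $u+t\in F^+$, which is condition
{\bf B}.

The last assertion now follows from Lemma~\ref{basic},
Proposition~\ref{bordered} and the construction for Pisot numbers above. \qed

\subsection{Some consequences}

We can now identify situations in which the Pisot property is forced.

\begin{coro}\label{pisot}
Let $\Lambda\subset\RR$ be non-empty and uniformly discrete, with
$\theta\Lambda+F\subset\Lambda$. Then $\theta$ is a Pisot number in each of the
following cases.
\begin{enumerate}
\item $F$ is a finite subset of $\ZZ$ whose attractor is a non-degenerate
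  interval.
\item $F$ is finite, has more than $\theta^2$ elements, and its attractor is an
  interval.
\item $F$ is relatively dense.
\end{enumerate}
\end{coro}

{\sc Proof}: Every finite subset of $F$ defines a separated system. So Case 2
is contained in Theorem~\ref{classify}. Case 3 reduces to it, because a long
run of consecutive elements of $F$ has all gaps below its diameter divided by
$\theta-1$, and hence has an interval as its attractor.

In Case 1, assume that $\theta$ is not Pisot, and normalize as in
\eqref{normal}. Then $F\subset(\theta-1)\QQ$. Since $\theta$ is irrational, all
gaps of $F$ are less than $1$. If $t\in F^+$ lies strictly between neighbours
$f<f'$ of $F$, then $t-f$ and $f'-t$ are periods of $g$ on $(0,1)$, with sum
less than $1$. They are commensurate by \eqref{comm}, so
$F^+\subset(\theta-1)\QQ$ as well.

Let $\delta=(\theta-1)u$ be a gap of $F^+$, and put $k=k(\delta)$. The period
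$\theta-\theta^k(1-\delta)$ belongs to $F^+$, so it equals $(\theta-1)w$ with a
rational $w\in(0,1]$. Division by $\theta-1$ shows that $\theta$ is a root of
the rational polynomial
$$ux^k-(x^{k-1}+\dots+x)-w\;=\;(x-\theta)(c_0x^{k-1}+\dots+c_{k-1})\,.$$
Comparing coefficients gives $c_{k-1}=w/\theta$ and $c_{i-1}=(c_i+1)/\theta$.
As $0<w/\theta<1/(\theta-1)$, we get $c_0>c_1>\dots>c_{k-1}>0$. By the
Enestr\"om--Kakeya theorem, all zeros of the second factor lie in the open unit
disc. This contradicts $|\gamma|\ge1$. \qed

\smallskip
{\sc Remark}: For $F=\{0,\dots,m\}$, Case 1 is Feng's Theorem, which has not
been used in its proof. Case 3 covers the infinite families of all
self-similarities considered in \cite[Sec.~7.2]{BM}, whenever their
translation parts form a model set on the line.

\begin{coro}\label{sparse}
The set of interval multipliers has countable closure. In particular, it is
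nowhere dense.
\end{coro}

{\sc Proof}: The Pisot numbers form a closed countable set \cite{Salem}. For
any other interval multiplier, let $\delta_1,\dots,\delta_r$ be the successive
gaps of $F^+$, where $r<\theta^2$. If $t$ is a period of $F^+$, then
$\theta-1-t\in F^+$. So condition {\bf B} implies
\begin{equation}\label{linear}
  \delta_i=1-\theta^{-k_i}(1+\delta_1+\dots+\delta_{j_i})\quad(1\le i\le r)\,,
  \qquad \delta_1+\dots+\delta_r=\theta-1\,,
\end{equation}
with $0\le j_i<r$ and $k_i\in\NN\cup\{\infty\}$, where $\theta^{-\infty}=0$.
Passing to subsequences, we see that each limit point $\theta>1$ of such
multipliers also satisfies a system of this form.

For given $r$, $j_i$ and $k_i$, these are $r+1$ linear equations for the $r$
unknowns $\delta_i$. They can only be solved if the determinant of the
augmented matrix vanishes. This determinant is a Laurent polynomial in $\theta$
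of the form $\pm\theta+O(1)$ as $\theta\to\infty$, so it has finitely many
zeros. \qed

\section{Realization of Perron numbers}\label{sec-real}

Perron numbers are dense in $(1,\infty)$ \cite{Lind}, so
Corollary~\ref{sparse} shows that many of them are not interval multipliers.
This obstruction disappears when one passes to powers.

\begin{theorem}\label{realize}
For $\theta>1$, the following statements are equivalent.
\begin{enumerate}
\item $\theta$ is a Perron number.
\item For all sufficiently large $k$, there are a Delone set
  $\Lambda\subset\RR$ and a finite set $F$ with $\Lambda=\theta^k\Lambda+F$.
\end{enumerate}
In this case, such Delone sets exist in every dimension, and they can be chosen
to have finite local complexity.
\end{theorem}

{\sc Proof}: If the second statement holds, $\theta^k$ is Perron for all large
$k$, by Theorem~\ref{main-line}. Then $\theta$ is Perron, as in the proof of
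Proposition~\ref{markov}.

Conversely, let $\theta$ be a Perron number of degree $N$. For $N=1$, take
$\Lambda=\ZZ$. For $N\ge2$, use the Minkowski embedding $x\mapsto(x,x^*)$ of
$\QQ(\theta)$ into $\RR\times E$, where $E\cong\RR^{N-1}$ collects the other
conjugates. It turns $\ZZ[\theta]$ into a lattice. The Perron property says
that $\theta^{-k}(\theta^kx)^*\to0$ for every $x\in\QQ(\theta)$.

We first choose the overlaps. Take points $(\beta_l,e_l)\in\RR\times E$,
$1\le l\le N$, with
$$0<\beta_1\,,\qquad 2\beta_l<\beta_{l+1}\,,\qquad 2\beta_N<1\,,$$
such that the vectors $1^*-e_l$ are the vertices of a simplex with $0$ in its
interior. These are open conditions. For a large integer $q$, they are
therefore also met by the images of suitable elements $c_1,\dots,c_N$ of
$\Gamma=q^{-1}\ZZ[\theta]$, with $c_1\ge\beta_1/2$. Put $m=2N$ and
$$b_1=\frac1q\,,\quad b_{i+1}=2b_i+\frac{\theta^i}{q}\ \ (1\le i<N)\,,\quad
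  b_{N+l}=c_l\ \ (1\le l\le N)\,,\quad b_{m+1}=1\,.$$
If $q$ is large enough, $b_{i+1}>2b_i$ holds for all $1\le i\le m$.

The admissible gaps will be the elements of
$$\cG\;:=\;\{1,\,1-b_1,\,\dots,\,1-b_m\}\;\subset\;(0,1]\,.$$
The group generated by $\cG$ contains $\theta^i/q$ for $0\le i<N$, so it equals
$\Gamma$. By the simplex condition, there are strictly positive numbers $t_s$
with $\sum_{s\in\cG}t_ss^*=0$. Since the image of $\cG$ spans $\RR\times E$,
the ray $(0,\infty)\times\{0\}$ lies in the interior of the convex cone
generated by this image.

Let $a\in\Gamma$ be positive, and let $z_0$ be as in Lemma~\ref{cone} of the
Appendix. The image of $\theta^ka\pm1-z_0$, divided by $\theta^k$, converges to
$(a,0)$. So $\theta^ka\pm1$ is a sum of elements of $\cG$ for all large $k$.

Write $\Theta=\theta^k$, and let the \emph{weight} of a word over $\cG$ be the
sum of its letters. For all large $k$, we have just obtained words
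$u_0,\dots,u_m$ with the weights
$$\Theta b_1-1\quad(\text{for }u_0)\,,\qquad
  \Theta(b_{i+1}-2b_i)+1\quad(\text{for }u_i,\ 1\le i\le m)\,.$$
Define $w_1=u_0$ and $w_{i+1}=w_iu_iw_i$. By induction, $w_i$ has weight
$\Theta b_i-1$. It is both a prefix and a suffix of $w_{m+1}$.

Let $F$ consist of the weights of all prefixes of $w_{m+1}$, including the
empty one. It satisfies \eqref{normal} for the multiplier $\Theta$, and its
gaps lie in $\cG$. For a gap $\delta=1-b_i$, we have $\Theta b_i\ge1$, so
$k(\delta)=1$. The suffix $w_i$ begins at the position
$$(\Theta-1)-(\Theta b_i-1)\;=\;\Theta-\Theta(1-\delta)\,.$$
As $w_i$ is also a prefix, this number is a period of $F$. So $F$ is bordered,
and Proposition~\ref{bordered} provides a Delone solution $\Lambda$ with
finitely many gaps. Finally, $\Lambda^d=\Theta\Lambda^d+F^d$ is a solution in
$\RR^d$. \qed

\smallskip
{\sc Remark}: The powers of a Perron number that is not Pisot are not Pisot,
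and the powers of a Salem number are Salem numbers. By
Theorem~\ref{main-line}, the resulting sets $\Lambda$ are not Meyer sets, and
neither are their Cartesian powers. In particular, they are not contained in
any model set.

\section{Concrete examples}\label{sec-ex}

\subsection{The multiplier $3+\sqrt3$}\label{ex-one}

Consider the substitution
$$a\mapsto abbbaa\,,\qquad b\mapsto abbb\,,$$
and its two-sided fixed point that grows from $a|a$. Give $a$ the length
$\sqrt3$ and $b$ the length $1$. This produces a self-similar tiling with
multiplier $\theta=3+\sqrt3$. Let $\Lambda$ be the set of end points of its
tiles.

At the start of the image of each tile, one reads the word $abbba$. For the
image of $b$, its last letter is supplied by the next image. The six end points
of this word form a translate of
$$F\;=\;\{0,\ \sqrt3,\ 1+\sqrt3,\ 2+\sqrt3,\ 3+\sqrt3,\ 3+2\sqrt3\,\}\,,$$
and they include all left end points within the image. Hence
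$$\Lambda\;=\;(3+\sqrt3\,)\,\Lambda+F\,.$$
The set $\Lambda$ is Delone, with gaps $1$ and $\sqrt3$, while the conjugate
$3-\sqrt3\approx1.27$ of $\theta$ exceeds $1$. The digits lie in $\ZZ[\sqrt3]$
and the attractor is $[0,\sqrt3\,]$. So $\ZZ$ cannot be replaced by a quadratic
ring of integers in Corollary~\ref{pisot}(1).

More generally, let $p\ge1$ and $q\ge3$, and let $\theta$ be the larger root of
$$x^2-(2p+q+1)\,x+q\,(p+1)\,.$$
The polynomial is positive at $1$ and negative at $p+1$, so its smaller root
lies in $(1,p+1)$ and $\theta>p+1$. With $\delta=1-(p+1)/\theta$, take $p$ gaps
of length $1$, then $q$ gaps of length $\delta$, then $p$ gaps of length $1$.
This digit set is bordered. Whenever $\theta$ is irrational, it is thus a
non-Pisot interval multiplier. The example above is the case $p=1$, $q=3$.

\subsection{A planar example}

Theorems~\ref{flc} and \ref{main-line}(3) do not extend to the plane, as one
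sees from a construction of Kenyon \cite{Kenyon}. For $x\in\ZZ$, let $c(x)$ be
the sum of the powers $3^k$ that carry the digit $+1$ in the balanced ternary
expansion of $x$. Fix an irrational $\alpha$, and put
$$\Lambda=\{(x,y+\alpha c(x))\mid x,y\in\ZZ\}\,,\qquad
  F=\{(i,j+\alpha c(i))\mid i,j\in\{0,\pm1\}\}\,.$$
Then $\Lambda$ is a Delone set with $\Lambda=3\Lambda+F$. For $x=(3^k-1)/2$, we
have $c(x+1)-c(x)=(3^k+1)/2$. Adjacent columns therefore occur with infinitely
many different offsets modulo $1$, and $\Lambda-\Lambda$ is not locally finite.
So the Meyer property can fail in the plane even for an integer multiplier.

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{theorem}{0}

\section*{Appendix}

We record two standard facts in the form in which they were used. The first is
a version of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{fine}
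Let a distribution $g$ on $(0,1)$ have periods $\delta,\delta'$ with
$\delta+\delta'<1$ and $\delta/\delta'\notin\QQ$. Then $g$ is constant.
\end{lemma}

{\sc Proof}: Convolution with a mollifier of small support $\varepsilon$ gives
a smooth function on $(\varepsilon,1-\varepsilon)$ with the same periods. On
any closed subinterval of length $\delta+\delta'$, this function is invariant
under the map that adds $\delta$ where possible and subtracts $\delta'$
otherwise. This map is an irrational rotation, so the function is constant on
each such subinterval, and hence on its domain. Now let $\varepsilon\to0$. \qed

\begin{lemma}\label{cone}
Let a finite set $\cG$ generate the lattice $\Gamma\subset\RR^N$ as a group,
and let $\mathcal C$ be the convex cone generated by $\cG$. Then there is a
$z_0\in\Gamma$ such that every element of $\Gamma\cap(z_0+\mathcal C)$ is a sum
of elements of $\cG$.
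\end{lemma}

{\sc Proof}: If $z=\sum_st_ss\in\Gamma$ with all $t_s\ge0$, then
$z-\sum_s\lfloor t_s\rfloor s$ lies in a fixed finite subset of $\Gamma$. The
elements of this subset are integer combinations of $\cG$, with coefficients at
least $-c$ for some $c\in\NN$. Take $z_0=c\sum_ss$. \qed

\end{document}
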